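\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PTF}{\mathrm{PTF}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\VC}{V_{\mathrm C}}
\newcommand{\ED}{E_{\mathrm D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Two-Term Asymptotics and Critical Stability\\ for the Minimal Energy of $N$-Polaron Systems}
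\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E_N$ be the minimal energy of $N$ fermions in Fr\"ohlich's polaron model, with Coulomb repulsion $U$ and electron-phonon coupling $\alpha$. Griesemer and M{\o}ller showed that $E_N$ is of order $-N^{7/3}$ if $U<\sqrt2\alpha$. We determine $E_N$ in this regime up to an error $o(N^{5/3})$. The Thomas-Fermi term is followed by explicit corrections of Dirac and Schwinger type, and the estimate is uniform in $U$. For all $U\geq\sqrt2\alpha$ we prove $E_N\geq-(\alpha+C\alpha^2)N$ with a universal constant $C$, which matches the known bound $E_N\leq-\alpha N$ at weak coupling. In particular, fermionic polarons are thermodynamically stable at the critical value $U=\sqrt2\alpha$. This answers a question of Frank, Lieb, Seiringer and Thomas.
\end{abstract}

\section{Introduction}

An electron in an ionic crystal polarizes the surrounding lattice, and the polarization attracts other electrons. In the model of Fr\"ohlich \cite{Fr} this effect has strength $\alpha>0$, while the Coulomb repulsion has strength $U\geq0$. The two forces cancel at large distances when $U=\sqrt2\alpha$. Real crystals have $U>\sqrt2\alpha$.

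The minimal energy $E_N$ of $N$ fermionic polarons was estimated by Griesemer and M{\o}ller \cite{GM}. For $U<\sqrt2\alpha$ they obtained upper and lower bounds of order $-N^{7/3}$ with different constants, and for $U>\sqrt2\alpha$ they proved $-CN^2\leq E_N\leq-\alpha N$. Frank, Lieb, Seiringer and Thomas \cite{FLST} then showed that $E_N\geq-CN$ for $U>\sqrt2\alpha$. Their constant diverges as $U\downarrow\sqrt2\alpha$, and they asked whether $E_N/N$ is bounded at the critical point. Benguria, Frank and Lieb \cite{BFL} found that for bosons it is not, and they recorded the fermionic case as open. They also proved that, within the Pekar-Tomasevich approximation, the constant in the upper bound of \cite{GM} is exact. The error in their lower bound is $O(N^{7/3-2/33})$.

In this paper we compute the first two terms of $E_N$ for the full Fr\"ohlich Hamiltonian, uniformly in $U$, and we prove stability at the critical point.

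To state the results we fix the model, in the units of \cite{GM}. Let $\mathcal F$ be the symmetric Fock space over $L^2(\RR^3)$. On $\wedge^NL^2(\RR^3)\otimes\mathcal F$ we consider
\[
H_{N,\Lambda}=T+U\VC+H_\ph+\sqrt\alpha\sum_{j=1}^N\int_{|k|\leq\Lambda}
\frac{e^{ik\cdot x_j}a(k)+e^{-ik\cdot x_j}a^*(k)}{c_0|k|}\,dk,
\]
where $c_0=2^{3/4}\pi$ and
\[
T=-\tfrac12\sum_{j}\Delta_j,\qquad \VC=\sum_{i<j}\frac1{|x_i-x_j|},\qquad H_\ph=\int a^*(k)a(k)\,dk .
\]
The minimal energy is $E_N=\lim_{\Lambda\to\infty}\inf\sigma(H_{N,\Lambda})$. We write $D(\rho)=\frac12\iint\rho(x)\rho(y)|x-y|^{-1}dxdy$ and
\[
\cE_\PTF(\rho)=\tfrac3{10}(6\pi^2)^{2/3}\int\rho^{5/3}-D(\rho).
\]
Let $E_\PTF<0$ be the minimum of $\cE_\PTF$ over $\rho\geq0$ with $\int\rho=1$. The minimizer $\rho_0$ is unique up to translations, and we set
\[
\ED=\tfrac34\Big(\frac6\pi\Big)^{1/3}\int\rho_0^{4/3}.
\]
Throughout, $s_\pm=\max\{\pm s,0\}$.

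\begin{theorem}\label{main1}
For all $\alpha,\eps>0$ there is a constant $C_{\alpha,\eps}$ such that, for all $N\geq1$ and all $U\geq0$, with $\beta:=(\sqrt2\alpha-U)_+$,
\[
\Big|E_N-\beta^2E_\PTF N^{7/3}-\beta\big(\tfrac19\beta-U\big)\ED N^{5/3}\Big|
\leq\eps\beta N^{5/3}+C_{\alpha,\eps}N .
\]
In particular, for fixed $U<\sqrt2\alpha$,
\[
E_N=\beta^2E_\PTF N^{7/3}+\tfrac19\beta(\sqrt2\alpha-10U)\ED N^{5/3}+o(N^{5/3}).
\]
\end{theorem}

The leading coefficient alone could be obtained from the lower bounds of \cite{GM} and the known Thomas-Fermi limit of gravitating fermions. The point of Theorem~\ref{main1} is the second term and the uniformity in $U$. The latter gives the width of the transition: if $U$ depends on $N$, then $E_N/N$ is bounded if and only if $\beta=O(N^{-2/3})$.

The part $-U\beta\ED$ of the second coefficient is Dirac's exchange energy. It carries the bare repulsion $U$; the phonons do not screen it. The part $\beta^2\ED/9$ is the analogue of Schwinger's correction \cite{Sch}. For atoms these two corrections were established by Fefferman and Seco \cite{FS}, and for molecules by Ivrii \cite{Iv}. We treat the exchange term by the method of Bach \cite{Ba}, see also \cite{GS}. Unlike in the atomic case, the mean-field functional is not convex, so we also need the non-degeneracy of $\rho_0$ and a semiclassical estimate that tolerates rough perturbations of the potential.

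For $\beta=0$ we have a more precise statement.

\begin{theorem}\label{main2}
There is a universal constant $C$ such that, for all $N\geq1$, $\alpha>0$ and $U\geq\sqrt2\alpha$,
\[
E_N\geq-(\alpha+C\alpha^2)N .
\]
\end{theorem}

By \cite[Theorem 1.4]{GM}, $E_N\leq-\alpha N$ and $E_{N+M}\leq E_N+E_M$. Hence $E_N/N$ has a finite limit if and only if $U\geq\sqrt2\alpha$, and this limit is $-\alpha+O(\alpha^2)$ uniformly in such $U$. As in \cite{GM,FLST}, the proof combines a completion of the square with the commutator argument of Lieb and Yamazaki \cite{LYam}. The difference is that we smear each electron over a ball whose radius is half the distance to its nearest neighbor, as in Onsager's lemma \cite{On}. The square then absorbs the Coulomb repulsion exactly, and the ultraviolet parts of the interaction live in disjoint balls.

Our last result removes the quantized field from the proof of Theorem~\ref{main1}. For normalized antisymmetric $\psi\in H^1(\RR^{3N})$ with one-particle density $\rho_\psi$, let
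\[
\mathcal P(\psi)=\la\psi,(T+U\VC)\psi\ra-\sqrt2\alpha D(\rho_\psi),\qquad E_N^\PT=\inf_\psi\mathcal P(\psi).
\]
This Pekar-Tomasevich energy is the lowest energy of product states $\psi\otimes\eta$, so $E_N\leq E_N^\PT$ \cite{GM,FLST}. By scaling, $E_N^\PT\leq0$.

\begin{theorem}\label{main3}
There is a universal constant $C$ such that, for all $N$, $\alpha$, $U$ and $0<\eps\leq1/2$,
\[
E_N\geq\frac{E_N^\PT}{1-\eps}-C\eps^{-1/3}\big(\alpha\log\eps^{-1}\big)^{2/3}N .
\]
\end{theorem}

Earlier comparisons of this kind \cite{AL,We,AH} follow the method of Lieb and Thomas \cite{LT} and have errors superlinear in $N$, such as $N^{82/30}\alpha^{42/23}$ in \cite{AH}. For $U\geq\sqrt2\alpha$ one has $E_N^\PT\geq-C\alpha^2N$ \cite{GM}, and Theorem~\ref{main3} gives $E_N^\PT-E_N\leq CN\alpha\sqrt{\log\alpha}$ for $\alpha\geq2$. (For $N=1$ much more is known \cite{BS}.) The proof uses the inequalities of Gross \cite{Gr} and Talagrand \cite{Ta} to write the field as a classical field plus a vacuum-distributed Gaussian field. Such inequalities have been used for lower bounds on Hamiltonians since \cite{Fe,Gr}; see \cite{GLWY} for the transport version.

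As in \cite{GM}, the fermions have no spin. The proof of Theorem~\ref{main3} applies to bosons without change, so the bounds of order $-N^{7/5}$ in \cite{BFL} carry over to the critical bosonic Fr\"ohlich Hamiltonian. We obtain no rate for the error $o(N^{5/3})$ in Theorem~\ref{main1}.

\section{Upper bounds on $E_N$}

In this section we bound $E_N^\PT$, and hence $E_N$, from above when $\beta>0$. The one-body results that we need are proved in the appendix.

We use the following known facts \cite{Li,LY1,Re}. The minimizer $\rho_0$ is unique up to translations. We center it at the origin; it is then radial, non-increasing and bounded, its support is a ball $\{|x|\leq R\}$, and
\begin{equation}\label{TF}
\rho_0=c_1W_+^{3/2},\qquad W=\phi_0-\mu,\qquad\phi_0=\rho_0*|x|^{-1},\qquad c_1=\frac{\sqrt2}{3\pi^2},
\end{equation}
with $\mu=1/R$. Every minimizing sequence $\rho_n$ satisfies $D(\rho_n-\rho_0)\to0$ after suitable translations.

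From \eqref{TF} we see that $W\in C^{3,1/2}$ with bounded derivatives, that $W$ is analytic for $|x|<R$, that $W'(r)<0$ for $r=|x|>0$, and that $W=1/r-\mu$ for $r\geq R$. For real $w\in\dot H^1(\RR^3)$ and $\lambda<\mu$ we define
\[
J(w,\lambda)=\frac1{8\pi}\|\nabla(\phi_0+w)\|_2^2-\frac{2c_1}5\int(W+w+\lambda)_+^{5/2}-\mu+\lambda .
\]
Then $J(0,0)=E_\PTF$.

Next we scale out the parameters. Put $h=N^{-1/3}$ and $u=U/\beta$. For an operator $\gamma$ let $\varrho_\gamma(x)=h^3\gamma(x,x)$. By a density matrix we mean an operator $0\leq\gamma\leq1$ with $\Tr\gamma=N$ and $\tau(\gamma):=h^5\Tr(-\frac12\Delta\gamma)<\infty$. The density matrix of $\psi$ is denoted by $\gamma_\psi$. Set
\begin{gather*}
\cE_h(\gamma)=\tau(\gamma)-D(\varrho_\gamma),\qquad
\cX(\gamma)=\frac{h^4}2\iint\frac{|\gamma(x,y)|^2}{|x-y|}\,dxdy,\\
\cI(\psi)=h^4\big(\la\psi,\VC\psi\ra-D(\rho_\psi)\big).
\end{gather*}
Scaling lengths by $h/\beta$ gives
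\begin{equation}\label{scaling}
E_N^\PT=\beta^2N^{7/3}e(h,u),\qquad e(h,u):=\inf_\psi\big[\cE_h(\gamma_\psi)+uh^2\cI(\psi)\big].
\end{equation}
The inequalities of Hardy-Littlewood-Sobolev, Lieb-Oxford and Lieb-Thirring \cite{LS}, together with H\"older's inequality, give
\begin{equation}\label{apriori}
D(\varrho_\gamma)\leq C\|\varrho_\gamma\|_{5/3}^{5/6}\leq C\tau(\gamma)^{1/2},\qquad
\cI(\psi)\geq-C\tau(\gamma_\psi)^{1/2}.
\end{equation}
By completing the square,
\begin{equation}\label{dual}
\cE_h(\gamma)\leq h^3\Tr\big(-\tfrac{h^2}2\Delta-W-w-\lambda\big)\gamma+\frac1{8\pi}\|\nabla(\phi_0+w)\|_2^2-\mu+\lambda,
\end{equation}
with equality if $\phi_0+w=\varrho_\gamma*|x|^{-1}$.

Fix an even $\zeta\in C_c^\infty(\RR^3;[0,1])$ that equals one on the unit ball, and let $W_h=\zeta(-i\sqrt h\nabla)W$. Since $\rho_0\in H^1$ and $W$ has bounded second derivatives,
\begin{equation}\label{Wh}
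\|\nabla(W_h-W)\|_2=o(h),\qquad\|W_h-W\|_\infty=O(h).
\end{equation}
We call a sequence of real potentials $V=W_h+v_h$, $h\to0$, \emph{admissible} if $v_h$ and each of its derivatives tend to zero uniformly. Limits are always taken along sequences $h\to0$, whose index we suppress.

\begin{lemma}\label{lm:conv}
Let $\gamma$ be density matrices with $\limsup\cE_h(\gamma)\leq E_\PTF$. Then $\|\varrho_\gamma\|_{5/3}$ is bounded, and
\[
\inf_{a\in\RR^3}D\big(\varrho_\gamma-\rho_0(\cdot-a)\big)\to0,\qquad h^3\Tr(\gamma-\gamma^2)\to0,\qquad\cX(\gamma)\to\ED .
\]
\end{lemma}

\begin{proof}
By \eqref{apriori}, $\tau(\gamma)$ and $\|\varrho_\gamma\|_{5/3}$ are bounded. Let
\[
g_{x,p}(y)=(\pi h)^{-3/4}e^{ip\cdot y/h-|y-x|^2/2h},\qquad m(x,p)=\la g_{x,p},\gamma g_{x,p}\ra\in[0,1].
\]
Then $\tilde\varrho:=(2\pi)^{-3}\int m\,dp=\varrho_\gamma*|g_{0,0}|^2$ and $(2\pi)^{-3}\iint\frac{p^2}2m=\tau(\gamma)+O(h)$. As $\hat\varrho_\gamma$ is bounded in $L^\infty\cap L^{5/2}$, we have $D(\varrho_\gamma-\tilde\varrho)\to0$. By the bathtub principle, $\cE_\PTF(\tilde\varrho)\leq\cE_h(\gamma)+o(1)$. So $\tilde\varrho$ is a minimizing sequence, and $D(\varrho_\gamma-\rho_0)\to0$ after translations.

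Let $m_0=\one(p^2/2<W(x))$. Then
\begin{align*}
(2\pi)^{-3}\iint\big(\tfrac{p^2}2-W\big)m&\leq E_\PTF-D(\rho_0)+\mu+o(1)\\
&=(2\pi)^{-3}\iint\big(\tfrac{p^2}2-W\big)m_0+o(1).
\end{align*}
This says that $\iint|p^2/2-W|\,|m-m_0|\to0$, so $m\to m_0$ in $L^1$ and in $L^2$.

Put $k(x,y)=h^3\gamma(x+hy/2,x-hy/2)$ and $f(x,p)=\int k(x,y)e^{-ip\cdot y}dy$. Then
\[
(2\pi)^{-3}\|f\|_2^2=h^3\Tr\gamma^2\leq1=(2\pi)^{-3}\|m_0\|_2^2 .
\]
Since $m$ is the convolution of $f$ with a Gaussian of width $\sqrt h$, we have $f\to m_0$ weakly in $L^2$, and by the norm bound also strongly. Thus $h^3\Tr\gamma^2\to1$, and $k\to k_0:=(2\pi)^{-3}\int m_0e^{ip\cdot y}dp$ in $L^2$. Hardy's inequality gives $\iint|k|^2|y|^{-2}\leq8\tau(\gamma)$. Therefore
\[
\cX(\gamma)=\frac12\iint\frac{|k|^2}{|y|}\ \longrightarrow\ \frac12\iint\frac{|k_0|^2}{|y|}=\ED,
\]
where the last equality is Dirac's formula for the free Fermi gas.
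\end{proof}

\begin{proposition}\label{upper}
As $h\to0$, uniformly in $u\geq0$,
\[
e(h,u)\leq E_\PTF+\big(\tfrac19-u\big)\ED h^2+o\big((1+u)h^2\big).
\]
\end{proposition}

\begin{proof}
Let $\psi$ be a Slater determinant of $N$ lowest eigenfunctions of $-\frac{h^2}2\Delta-W_h$, and let $\lambda$ be the $N$-th eigenvalue. At $E=0$ the function $E\mapsto c_1\int(E+W)_+^{3/2}$ equals one and has a positive derivative. By Lemma~\ref{lm:weyl}(ii) and \eqref{Wh}, these eigenfunctions therefore exist for small $h$, and $\lambda=O(h)$.

So $V=W_h+\lambda$ is admissible, and $H=-\frac{h^2}2\Delta-V$ satisfies $\Tr H\gamma_\psi=-\Tr H_-$. From \eqref{dual}, Proposition~\ref{trace}, Lemma~\ref{lm:J}(i) and \eqref{Wh} we obtain
\[
\cE_h(\gamma_\psi)\leq J(W_h-W,\lambda)+\tfrac19\ED h^2+o(h^2)\leq E_\PTF+\tfrac19\ED h^2+o(h^2).
\]
Finally $\cI(\psi)=-\cX(\gamma_\psi)\to-\ED$ by Lemma~\ref{lm:conv}.
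\end{proof}

\section{Lower bounds on $E_N$}

We first show that Proposition~\ref{upper} is sharp. We then return to the quantized field and prove the three theorems.

\begin{lemma}\label{lm:hartree}
Under the hypothesis of Lemma~\ref{lm:conv},
\[
\cE_h(\gamma)\geq E_\PTF+\tfrac19\ED h^2-o(h^2).
\]
\end{lemma}

\begin{proof}
For small $h$ the infimum over $a$ in Lemma~\ref{lm:conv} is attained, since the limit as $|a|\to\infty$ is at least $D(\rho_0)$. We translate $\gamma$ so that it is attained at $a=0$. Then $w=(\varrho_\gamma-\rho_0)*|x|^{-1}$ is orthogonal in $\dot H^1$ to the functions $\partial_j\phi_0$, and $\eta:=h+\|\nabla w\|_2\to0$. Let $\lambda=-\bar w=O(\eta)$, with $\bar w$ as in Lemma~\ref{lm:J}. With $M=\log(1/\eta)$ we split
\[
W+w+\lambda=V+r,\qquad V=W_h+\zeta(-i\nabla/M)w+\lambda .
\]
Since $\|\partial^\sigma\zeta(-i\nabla/M)w\|_\infty\leq C_\sigma M^{|\sigma|+1/2}\eta\to0$, the sequence $V$ is admissible. We have $\|\nabla r\|_2\leq C\eta$ by \eqref{Wh}, and $\hat r$ vanishes for $|k|<M$ because $M\leq h^{-1/2}$. Hence $\|r\|_2\|r\|_{H^1}\leq C\eta^2/M=o(\eta^2)$.

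Equality holds in \eqref{dual}. By Proposition~\ref{rough} and Lemma~\ref{lm:J}, for every $\delta>0$ and small $h$,
\begin{align*}
\cE_h(\gamma)&\geq J(w,\lambda)+\big(\tfrac19\ED-\delta\big)h^2-o(\eta^2)\\
&\geq E_\PTF+\kappa\|\nabla w\|_2^2+\big(\tfrac19\ED-\delta\big)h^2-o\big(h^2+\|\nabla w\|_2^2\big).
\end{align*}
As $\kappa>0$, the lemma follows.
\end{proof}

\begin{lemma}\label{lm:xc}
If $\limsup\cE_h(\gamma_\psi)\leq E_\PTF$, then $\liminf\cI(\psi)\geq-\ED$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_\psi$. Bach's inequality \cite{Ba} states that, for every orthogonal projection $X$ in $L^2(\RR^3)$,
\[
\Big\la\psi,\sum_{i\neq j}X_iX_j\psi\Big\ra\geq n^2-\Tr(X\gamma X\gamma)-n\min\{1,Cs^{1/2}\},
\]
where $n=\Tr X\gamma$, $s=\Tr X(\gamma-\gamma^2)$, and $C$ is universal. We take $X=\one_{B(z,r)}$ and integrate, using the formula \cite{FdL}
\[
\frac1{|x-y|}=\frac1\pi\int_0^\infty\frac{dr}{r^5}\int dz\,\one_{B(z,r)}(x)\one_{B(z,r)}(y).
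\]
Fix $M>0$. For $r>Mh$ we bound the error by $\int n\,dz\leq Cr^3h^{-3}$. For $r\leq Mh$ we use $\min\{1,Cs^{1/2}\}\leq Cs^{2/5}$ and
\[
\int ns^{2/5}dz\leq\|n\|_{5/3}\|s\|_1^{2/5}\leq Cr^{21/5}h^{-3}\|\varrho_\gamma\|_{5/3}\big(\Tr(\gamma-\gamma^2)\big)^{2/5}.
\]
The result is
\[
\cI(\psi)\geq-\cX(\gamma)-CM^{-1}-CM^{1/5}\|\varrho_\gamma\|_{5/3}\big(h^3\Tr(\gamma-\gamma^2)\big)^{2/5}.
\]
Now apply Lemma~\ref{lm:conv} and let $M\to\infty$.
\end{proof}

\begin{proposition}\label{PTasym}
One has $-C(1+uh^2)^2\leq e(h,u)\leq0$. If $(1+u)h^2\to0$, then
\[
e(h,u)=E_\PTF+\big(\tfrac19-u\big)\ED h^2+o\big((1+u)h^2\big).
\]
\end{proposition}

\begin{proof}
By \eqref{apriori}, the functional in \eqref{scaling} is at least $\tau-C(1+uh^2)\tau^{1/2}$, where $\tau=\tau(\gamma_\psi)$. Together with $E_N^\PT\leq0$ this gives the first claim. For the second, let $\psi$ minimize up to an error $h^3$. Then $\tau$ is bounded, so $uh^2\cI(\psi)\geq-o(1)$. Proposition~\ref{upper} now implies $\limsup\cE_h(\gamma_\psi)\leq E_\PTF$, and Lemmas~\ref{lm:hartree} and \ref{lm:xc} give the matching lower bound.
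\end{proof}

For Theorem~\ref{main3} we need a standard Gaussian estimate. Let $\mathfrak h$ be the real Hilbert space of all $f\in L^2(\{|k|\leq\Lambda\})$ with $f(-k)=\overline{f(k)}$, and let $(e_n)$ be an orthonormal basis of $\mathfrak h$. Given a standard Gaussian vector $\eta\in\RR^d$ and $f\in\mathfrak h$, set
\[
G_f(x)=\sum_{n\leq d}\eta_n\la e_n,e^{-ik\cdot x}f\ra .
\]

\begin{lemma}\label{lm:gauss}
If $f$ is supported in $\{|k|\leq K\}$ and $B$ is a ball of radius $\ell\geq2/K$, then $\EE\sup_B|G_f|^2\leq C\|f\|^2\log(K\ell)$ with a universal constant $C$.
\end{lemma}

\begin{proof}
The variable $\partial^\sigma G_f(x)$ is a centered Gaussian of variance at most $K^{2|\sigma|}\|f\|^2$. On a cube $Q$ of side $1/K$, Sobolev's inequality reads
\[
\sup_Q|G_f|^2\leq C\sum_{|\sigma|\leq2}K^{3-2|\sigma|}\int_Q|\partial^\sigma G_f|^2 .
\]
By Minkowski's inequality, $(\EE\sup_Q|G_f|^p)^{2/p}\leq Cp\|f\|^2$ for $p\geq2$. Covering $B$ by $C(K\ell)^3$ cubes, we get $\EE\sup_B|G_f|^2\leq C(K\ell)^{6/p}p\|f\|^2$. Choose $p=2+\log(K\ell)$.
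\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main3}}]
Fix $\Lambda$. The modes $|k|>\Lambda$ decouple and may be omitted. In the Schr\"odinger representation, the fields $\xi_n=a(e_n)+a^*(e_n)$ are independent standard Gaussians and $a(e_n)=\partial/\partial\xi_n$. The polynomials in finitely many variables $\xi_1,\dots,\xi_d$ with antisymmetric $H^1$ coefficients are a form core. Let $\Psi$ be such a vector, normalized, and let $\mathsf g$ be the standard Gaussian measure on $\RR^d$.

We first localize the electrons in a symmetric way, as in \cite{LL}. Let $\chi\in C_c^\infty(B(0,\ell))$ be real with $\|\chi\|_2=1$ and $\|\nabla\chi\|_2\leq C/\ell$. For $Y\in\RR^{3N}$ put
\[
j_Y(X)=\Big(\frac1{N!}\sum_{\pi\in S_N}\prod_{i}\chi(x_i-y_{\pi(i)})^2\Big)^{1/2}.
\]
Then $\int j_Y^2\,dY=1$, and $\int|\nabla_Xj_Y|^2dY\leq CN\ell^{-2}$ by the Cauchy-Schwarz inequality. By the IMS formula we may replace $\Psi$ by $j_Y\Psi/\|j_Y\Psi\|$, for some $Y$, at an energy cost of at most $CN\ell^{-2}$. With $B_i=B(y_i,\ell)$ we then have, on the support of $\Psi$,
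\begin{equation}\label{loc}
\sum_i\varphi(x_i)\leq\sum_i\sup_{B_i}\varphi\qquad\text{for every continuous }\varphi .
\end{equation}

Let $F(\xi)=\|\Psi(\cdot,\xi)\|$, let $\psi_\xi=\Psi(\cdot,\xi)/F(\xi)$, and let $\rho_\xi$ be the density of $\psi_\xi$. By Talagrand's inequality \cite{Ta} there are random vectors $\xi$ and $\eta$, with laws $F^2\mathsf g$ and $\mathsf g$, such that $\EE|\xi-\eta|^2\leq2\int F^2\log F^2d\mathsf g$. The logarithmic Sobolev inequality \cite{Gr} says that $\int F^2\log F^2d\mathsf g\leq2\int|\nabla F|^2d\mathsf g$. Since $|\nabla F|\leq\|\nabla_\xi\Psi\|$, we conclude that
\[
\tfrac14\EE|\xi-\eta|^2\leq\la\Psi,H_\ph\Psi\ra .
\]
Let $v(k)=\one(|k|\leq\Lambda)/(c_0|k|)$ and $b_n=\la e_n,v\hat\rho_\xi\ra$ for $n\leq d$, where $\hat\rho(k)=\int e^{-ik\cdot x}\rho(x)dx$. The expectation of the electron-phonon interaction is $\sqrt\alpha\,\EE[\xi\cdot b]$. Moreover, $\eta\cdot b=\int G_v\rho_\xi$ and
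\[
\tfrac14|\xi-\eta|^2+\sqrt\alpha(\xi-\eta)\cdot b\geq-\alpha|b|^2\geq-\alpha\|v\hat\rho_\xi\|^2\geq-\sqrt2\alpha D(\rho_\xi).
\]
Therefore
\begin{equation}\label{quenched}
\la\Psi,H_{N,\Lambda}\Psi\ra\geq\EE\Big[\mathcal P(\psi_\xi)+\sqrt\alpha\int G_v\rho_\xi\Big].
\end{equation}

For $K\geq2/\ell$ write $G_v=G_{v_0}+\dv A$, where $A=\sum_{j\geq1}G_{v_j}$ and
\[
v_0=v\,\one(|k|\leq K),\qquad v_j=ik|k|^{-2}v\,\one(2^{j-1}K<|k|\leq2^jK).
\]
We have $\|v_0\|^2\leq CK$ and $\|v_j\|^2\leq C2^{-j}/K$. With $L=\log(K\ell)$, Lemma~\ref{lm:gauss} and the triangle inequality give
\[
\EE\sup_{B_i}|G_{v_0}|\leq C\sqrt{KL},\qquad\EE\sup_{B_i}|A|^2\leq CL/K .
\]
An integration by parts shows that
\[
\sqrt\alpha\,\Big|\int\rho_\xi\dv A\Big|\leq\eps\la\psi_\xi,T\psi_\xi\ra+\frac{2\alpha}\eps\int|A|^2\rho_\xi ,
\]
and $\mathcal P(\psi)-\eps\la\psi,T\psi\ra\geq E_N^\PT/(1-\eps)$ by scaling. Inserting these bounds into \eqref{quenched} and using \eqref{loc}, we obtain
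\[
\inf\sigma(H_{N,\Lambda})\geq\frac{E_N^\PT}{1-\eps}-CN\Big(\frac1{\ell^2}+\sqrt{\alpha KL}+\frac{\alpha L}{\eps K}\Big).
\]
We choose $\ell=1/(\eps K)$, so that $L=\log\eps^{-1}$, and $K=(\alpha L)^{1/3}\eps^{-2/3}$. Each term in the bracket is then at most $\eps^{-1/3}(\alpha L)^{2/3}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main2}}]
By monotonicity we may take $U=\sqrt2\alpha$, and since $E_2\leq2E_1$ we may take $N\geq2$. It suffices to bound $q:=\la\Psi,H_{N,\Lambda}\Psi\ra$ for normalized $\Psi$ of the following kind: $\Psi$ contains finitely many phonons, all with $|k|\leq\Lambda$, and it is smooth in $X=(x_1,\dots,x_N)$ with compact support away from the sets $\{x_i=x_j\}$. We write $\la\cdot\ra$ for expectations in $\Psi$.

Introduce the vector field and the coupling constant
\[
\mathbf a(y)=(2\pi)^{-3/2}\int\frac{ik}{|k|}e^{ik\cdot y}a(k)\,dk,\qquad g^2=\frac\alpha{4\sqrt2\pi}.
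\]
The map $y\mapsto\mathbf a(y)\Psi(X)$ is smooth, with all derivatives in $L^2\cap L^\infty$. By Plancherel's theorem,
\[
q=\la T+8\pi g^2\VC\ra+\int\|\mathbf a(y)\Psi\|^2dy+2g\sum_j\re\Big\la\int\nabla_y\frac1{|y-x_j|}\cdot\mathbf a(y)\,dy\Big\ra .
\]

\emph{Step 1: completing the square.} Let $\theta:[0,\infty)\to[0,1]$ be smooth, equal to one on $[0,\frac12]$ and zero on $[1,\infty)$. For $m,r>0$ put
\[
w^r(y)=\theta(|y|/r)\frac{e^{-m|y|}}{|y|},\qquad f^r(y)=\frac1{|y|}-w^r(y).
\]
The function $f^\infty=(1-e^{-m|y|})/|y|$ satisfies $\|\nabla f^\infty\|_2^2=2\pi m$ and $-\Delta f^\infty=m^2e^{-m|y|}/|y|$. Since $f^r-f^\infty$ and $\partial_rw^r$ are supported in $|y|\geq r/2$, direct estimates give
\begin{equation}\label{fw}
\big|\|\nabla f^r\|_2^2-2\pi m\big|+\|\partial_rw^r\|_2^2\leq C\Big(m+\frac1r\Big)e^{-mr}\leq\frac C{mr^2}.
\end{equation}
Also $\|w^r\|_2^2\leq2\pi/m$.

Let $r_j=\frac12\min_{i\neq j}|x_i-x_j|$. Denote by $w_j$, $\dot w_j$ and $f_j$ the functions $w^r$, $\partial_rw^r$ and $f^r$ with $r=r_j$, evaluated at $y-x_j$. The balls $B_j=B(x_j,r_j)$ are disjoint, and $f_j$ is the potential of a radial charge distribution in $B_j$ with total charge one. By Newton's theorem, $\int\nabla f_i\cdot\nabla f_j=4\pi/|x_i-x_j|$ for $i\neq j$. With $\mathbf b=\mathbf a+g\sum_j\nabla f_j$ we thus have the identity
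\begin{equation}\label{square}
q=\la T\ra+\int\|\mathbf b(y)\Psi\|^2dy-g^2\sum_j\big\la\|\nabla f_j\|_2^2\big\ra+2g\sum_j\re\Big\la\int\nabla w_j\cdot\mathbf a\,dy\Big\ra .
\end{equation}
Its second term is at least $\sum_jn_j$, where
\[
n_j=\int dX\int_{B_j}dy\,\|\mathbf b(y)\Psi(X)\|^2 .
\]

\emph{Step 2: the commutator.} Let $Z_j=\int w_j\mathbf b\,dy$ and $Y_j=\int\dot w_j\mathbf b\,dy$. The field $\nabla f_j$ is odd about $x_j$, and $\nabla f_i$ is harmonic in $B_j$ for $i\neq j$. Hence
\[
Z_j=\int w_j\mathbf a\,dy+g\Big(\int w_j\,dy\Big)\sum_{i\neq j}\nabla_j\frac1{|x_j-x_i|},
\]
and $Y_j$ is given by the same formula with $\dot w_j$ in place of $w_j$. The sum over $i$ is divergence free in $x_j$, and $r_j$ is Lipschitz with $|\nabla_jr_j|\leq1/2$. Therefore
\[
\dv_{x_j}Z_j=-\int\nabla w_j\cdot\mathbf a\,dy+\nabla_jr_j\cdot Y_j ,
\]
and an integration by parts in $x_j$ yields
\[
\re\Big\la\int\nabla w_j\cdot\mathbf a\,dy\Big\ra=\re\la\nabla_j\Psi,(Z_j+Z_j^*)\Psi\ra+\re\la\nabla_jr_j\cdot Y_j\ra .
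\]
By the Cauchy-Schwarz inequality, $\|Z_j\Psi\|^2\leq2\pi n_j/m$. The commutators of the three components of $Z_j$ with their adjoints add up to $\|w_j\|_2^2$, so $\|Z_j^*\Psi\|^2\leq2\pi(n_j+1)/m$. For $0<\delta<1$ it follows that
\[
2g\,|\la\nabla_j\Psi,(Z_j+Z_j^*)\Psi\ra|\leq\frac{1-\delta}2\|\nabla_j\Psi\|^2+s\big(1+2\sqrt{n_j}\big)^2,\qquad s:=\frac\alpha{\sqrt2(1-\delta)m}.
\]
Similarly, $2g|\la\nabla_jr_j\cdot Y_j\ra|\leq\frac14n_j+g^2\la\|\dot w_j\|_2^2\ra$. Using these bounds and \eqref{fw} in \eqref{square}, we find
\[
q\geq\Big\la\delta T-\frac{C\alpha}m\sum_jr_j^{-2}\Big\ra-\frac{\alpha m}{2\sqrt2}N+\sum_j\Big[\tfrac34n_j-s\big(1+2\sqrt{n_j}\big)^2\Big].
\]

\emph{Step 3: the Pauli principle.} Lieb and Yau \cite[Theorem 5]{LY2} proved that $\sum_jr_j^{-2}\leq CT$ on antisymmetric functions, with $C$ independent of $N$. So there is a universal constant $C_1$ such that the first term is non-negative for $\delta=C_1\alpha/m$. Choose $m=\sqrt2+(C_1+8)\alpha$. Then $(1-\delta)m=\sqrt2+8\alpha$ and $s\leq\min\{\alpha/2,1/8\}$, so each square bracket is at least $-s-16s^2$. We conclude that
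\[
\frac qN\geq-\frac{\alpha m}{2\sqrt2}-\frac\alpha2-4\alpha^2=-\alpha-\Big(4+\frac{C_1+8}{2\sqrt2}\Big)\alpha^2.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main1}}]
For $\beta=0$ the claim follows from Theorem~\ref{main2} and $E_N\leq0$. Let $\beta>0$ and $z=\beta N^{2/3}/\alpha$. Then
\[
(1+u)h^2=\sqrt2/z,\qquad\beta^2N^{7/3}=\alpha^2z^2N,\qquad\beta N^{5/3}=\alpha zN .
\]
We use the second part of Proposition~\ref{PTasym} for large $z$ and its first part for bounded $z$. By \eqref{scaling}, this proves the asserted inequality with $E_N^\PT$ in place of $E_N$. It also shows that $|E_N^\PT|\leq C\alpha^2(1+z)^2N$. Theorem~\ref{main3}, with its parameter equal to $(2+z)^{-3/2}$, now gives
\[
0\leq E_N^\PT-E_N\leq C_\alpha N(2+z)^{1/2}\log(2+z)\leq\eps\alpha zN+C_{\alpha,\eps}N .
\]
Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\appendix
\section{Auxiliary Results}

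We begin with two properties of the Thomas-Fermi potential $W$. The first is a form of the familiar linear stability of the Lane-Emden star of index $3/2$.

\begin{lemma}\label{lm:J}
Let $\omega=\frac32c_1W_+^{1/2}$ and $\bar w=\int\omega w/\int\omega$.

{\rm(i)} If $\|\nabla w\|_2+|\lambda|$ is small, then
\[
J(w,\lambda)=E_\PTF+\frac{\|\nabla w\|_2^2}{8\pi}-\frac12\int\omega(w+\lambda)^2+O\big((\|\nabla w\|_2+|\lambda|)^{5/2}\big).
\]

{\rm(ii)} There is $\kappa>0$ such that
\[
q(w):=\frac{\|\nabla w\|_2^2}{8\pi}-\frac12\int\omega(w-\bar w)^2\geq\kappa\|\nabla w\|_2^2
\]
for all $w$ that are orthogonal in $\dot H^1$ to $\partial_1\phi_0,\partial_2\phi_0,\partial_3\phi_0$.
\end{lemma}

\begin{proof}
(i) For $|x|\leq2R$ we expand $(W+w+\lambda)_+^{5/2}$ to second order, with remainder $O(|w+\lambda|^{5/2})$. For $|x|>2R$ and $|\lambda|\leq\mu/4$ this function is at most $C|w|^6$. The linear terms cancel by \eqref{TF}, and Sobolev's inequality bounds the remainders.

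(ii) Let $w\in C_c^\infty$. For small $t$ choose $\lambda_t=O(t)$ so that $\rho_t=c_1(W+tw+\lambda_t)_+^{3/2}$ has integral one. Completing the square as in \eqref{dual} and using (i), we get
\[
E_\PTF\leq\cE_\PTF(\rho_t)\leq J(tw,\lambda_t)\leq E_\PTF+t^2q(w)+o(t^2).
\]
Hence $q\geq0$. Since $8\pi q$ is a compact perturbation of the squared norm of $\dot H^1$, it remains to find the kernel of $q$. It consists of the solutions of $-\Delta w=4\pi\omega(w-\bar w)$, and we treat each angular momentum $l$ separately.

For $l=1$ the radial equation has the regular solution $W'$, which is unique up to a factor. This gives the functions $\partial_j\phi_0$. For $l\geq2$ the radial form is strictly larger than for $l=1$, so it has no kernel. For $l=0$, the function $w-\bar w$ is a multiple of the regular solution $4W+rW'$ of $-\Delta v=4\pi\omega v$, which equals $3/r-4\mu$ for $r>R$. Since $\int\omega(w-\bar w)=0$, there can be no $1/r$ term. So $w$ is constant, and hence zero.
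\end{proof}

Let $\Sigma=\{(x,p):p^2/2=W(x)\}$ and $d\nu=(2\pi)^{-3}\delta(p^2/2-W(x))\,dxdp$.

\begin{lemma}\label{lm:orbits}
For $\nu$-almost every point of $\Sigma$, the orbit under the Hamiltonian flow of $p^2/2-W$ is not periodic and stays in a compact subset of $\{|x|<R\}$.
\end{lemma}

\begin{proof}
Let $L=|x\wedge p|$ and $f(r)=2r^2W(r)$. On $\Sigma$ we have $r^2\dot r^2=f(r)-L^2$, which proves the second claim for $L\neq0$. At a critical point of $f$ in $(0,R)$ one has $rW'=-2W$, and so $f''=-4W-8\pi r^2\rho_0<0$. Thus there is exactly one critical point $r_*$. For $0<L<L_*=f(r_*)^{1/2}$ there are two simple turning points $r_\pm$, and the angle between them,
\[
\Theta(L)=\int_{r_-}^{r_+}\frac{L\,dr}{r\sqrt{f(r)-L^2}},
\]
is analytic in $L$.

As $L\to0$, the region $r\geq\eps$ contributes $O(L)$ for each fixed $\eps$. In the region $r\leq\eps$ we substitute $s=\sqrt f$, for which $ds/s=(1+O(\eps))dr/r$. This shows $\Theta\to\pi/2$. As $L\to L_*$, the quadratic approximation of $f$ gives
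\[
\Theta\to\pi\big(1+2\pi r_*^2\rho_0(r_*)/W(r_*)\big)^{-1/2}.
\]
This limit exceeds $\pi/2$, because $2W(r_*)=r_*^{-1}\int_{|x|<r_*}\rho_0>\frac{4\pi}3r_*^2\rho_0(r_*)$. So $\Theta$ is not constant.

A periodic orbit has $L\in\{0,L_*\}$ or $\Theta(L)\in\pi\mathbb Q$. This leaves countably many values of $L$, each of which defines a $\nu$-null set.
\end{proof}

In the rest of the appendix $V$ is admissible, $H=-\frac{h^2}2\Delta-V$, and $h$ is small. Constants may depend on the sequence $V$. Note that $V\to W$ uniformly together with its derivatives up to order three, that $V\to W$ in $C^\infty$ on compact subsets of $\{|x|<R\}$, and that
\begin{equation}\label{symbol}
\|\partial^\sigma V\|_\infty\leq C_\sigma h^{1-|\sigma|/2},\qquad|\sigma|\geq2 .
\end{equation}
We follow the usual Tauberian approach to two-term Weyl laws \cite{DG,Iv}. Details are given because $W$ is not smooth at $|x|=R$.

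Our input is a theorem of Fujiwara \cite{Fu}, see also \cite[Section 2]{Jao}. Suppose $\widetilde V$ is real and smooth, with $\|\partial^\sigma\widetilde V\|_\infty\leq C_\sigma$ for $|\sigma|\geq2$. Then, for $0<|t|<t_0$, the propagator of $-\frac12\Delta-\widetilde V$ has the kernel $(2\pi it)^{-3/2}a\,e^{iS}$. Here $S(t,x,y)$ is the action of the unique classical path from $y$ to $x$ in time $t$, and $|\partial_{x,y}^\sigma(a-1)|\leq C_\sigma't^2$ for all $\sigma$. The constants $t_0$ and $C'_\sigma$ depend only on the constants $C_\sigma$.

\begin{lemma}\label{lm:prop}
There is $t_0>0$ such that, for $0<|t|<t_0$, the kernel of $e^{-itH/h}$ is
\[
K(t,x,y)=(2\pi iht)^{-3/2}a(t,x,y)\exp\Big(\frac{i|x-y|^2}{2ht}+\frac{it}hs(t,x,y)\Big).
\]
Uniformly in $h$, the function $s$ is bounded in $C^3$, $a=1+O(t^2)$, $s=V(\frac{x+y}2)+O(t^2+|x-y|)$, and
\[
s(t,x,x)=V-\frac{t^2}{24}|\nabla V|^2+O(t^4),\qquad a(t,x,x)=1-\frac{t^2}{12}\Delta V+O(|t|^3).
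\]
\end{lemma}

\begin{proof}
By \eqref{symbol}, Fujiwara's theorem applies uniformly to $h^{-1}V(\sqrt h\,\cdot)$. It gives the formula for $K$, with $|a-1|+h|\Delta_xa|\leq Ct^2$.

Parametrize the classical path by $\sigma\in[0,1]$ as $z=y+\sigma(x-y)+t^2\xi(\sigma)$. Then $\xi''=\nabla V(z)$ and $\xi(0)=\xi(1)=0$. For small $t_0$ the contraction principle shows that $\xi$ and $\xi'$ are bounded in $C^2$ as functions of $(t,x,y)$. We have $s=\int_0^1[\frac{t^2}2|\xi'|^2+V(z)]d\sigma$. Since this expression is stationary in $\xi$,
\[
\nabla_xs=\int_0^1\sigma\nabla V(z)d\sigma,\quad\nabla_ys=\int_0^1(1-\sigma)\nabla V(z)d\sigma,\quad\partial_ts=-t\int_0^1|\xi'|^2d\sigma .
\]
For $x=y$ one has $\xi'=(\sigma-\frac12)\nabla V(x)+O(t^2)$. This proves the claims on $s$, and also $\Delta_xs=\frac13\Delta V(y)+O(t^2+|x-y|)$.

Let $z(\tau)=x+O(t^2)$ now denote the path from $x$ to $x$ in time $t$, parametrized by time. The Schr\"odinger and Hamilton-Jacobi equations imply
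\[
\frac d{d\tau}a(\tau,z(\tau),x)=-\frac\tau2(\Delta_xs)a+\frac{ih}2\Delta_xa=-\frac\tau6\Delta V(x)+O(t^2).
\]
Integration from $0$ to $t$ completes the proof.
\end{proof}

For a tempered distribution $n(E)$ we write $\tilde n(t)=\int e^{-itE/h}n(E)dE$. Fix an even $\vartheta\in C_c^\infty(-t_0,t_0)$ that equals one near zero. Let $\theta$ be its inverse Fourier transform and $\theta_h=h^{-1}\theta(\cdot/h)$. Then
\begin{equation}\label{smooth}
(\theta_h*n)(E)=\frac1{2\pi h}\int e^{itE/h}\vartheta(t)\tilde n(t)\,dt .
\end{equation}
Suppose that $n$ vanishes near $-\infty$ and that $\tilde n$ agrees with an integrable function for $0<|t|<t_0$. Then $\tilde n$ has no singular part at $t=0$. Indeed, such a part would add a polynomial to \eqref{smooth}, while the left side and the contribution of the integrable function both tend to zero as $E\to-\infty$. We use this remark for differences of spectral functions, which are tempered by the bound $e^{-\tau H}(x,x)\leq e^{C\tau}(2\pi h^2\tau)^{-3/2}$.

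Fix a real $\chi\in C_c^\infty(\RR^3)$ with $\chi=1$ for $|x|\leq3R$. We denote the semiclassical Weyl quantization by $\Op$.

\begin{lemma}\label{lm:weyl}
{\rm(i)} $\varrho_{\one(|H-E|\leq h)}\leq Ch(1+|E|)^{1/2}$ for all $E\in\RR$.

{\rm(ii)} For $|E|\leq\mu/4$ and $1\leq p\leq\infty$,
\[
\big\|\varrho_{\one(H\leq E)}-c_1(E+V)_+^{3/2}\big\|_p\leq Ch,\qquad\int_{|x|>3R}\varrho_{\one(H\leq E)}=O(h^\infty).
\]

{\rm(iii)} Let $\hat F\in C_c^\infty(-t_0,t_0)$. If $b_h\to b$ in $\mathcal S(\RR^6)$, or if $b_h=b=\chi^2$, then
\[
h^2\Tr\Op(b_h)F(H/h)\to\int_\RR F\cdot\int_\Sigma b\,d\nu .
\]
\end{lemma}

\begin{proof}
Let $K_0(t,x,y)$ be the propagator for the constant potential $V(\frac{x+y}2)$. By Lemma~\ref{lm:prop},
\begin{equation}\label{KK}
|K-K_0|\leq C|ht|^{-3/2}\big(\min\{1,|t|^3/h\}+|t||x-y|/h+t^2\big).
\end{equation}
This is integrable in $t$. For $F$ as in (iii) we obtain, uniformly in $E$,
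\begin{multline*}
h^2F\Big(\frac{H-E}h\Big)\Big(x+\frac{hy}2,x-\frac{hy}2\Big)\\
=\frac1{(2\pi)^3h}\int F\Big(\frac{p^2/2-V(x)-E}h\Big)e^{ip\cdot y}dp+O\big(h^{1/3}(1+|y|)\big).
\end{multline*}
Integration against the kernel of $\Op(b_h)$ gives (iii). For (i) take $y=0$ and $F=F_0\geq0$ with $F_0\geq1$ on $[-1,1]$.

For (ii) let $n(E)=\varrho_{\one(H\leq E)}(x)-c_1(E+V(x))_+^{3/2}$. Then $\tilde n(t)=h^4(it)^{-1}(K-K_0)(t,x,x)$, and \eqref{smooth} and \eqref{KK} give
\[
|\theta_h*n|\leq Ch^{3/2}\int_0^{t_0}t^{-5/2}\big(\min\{1,t^3/h\}+t^2\big)dt\leq Ch .
\]
By (i), $|n-\theta_h*n|\leq Ch$ for bounded $E$. This is the case $p=\infty$.

For $|x|\geq2R$ we have $V+\mu/4\leq-\mu/8$. So the spectrum of $H$ up to $\mu/4$ is discrete, and by Agmon's estimate the eigenfunctions have mass $O(h^\infty)$ in $|x|>3R$, uniformly. By the pointwise bound there are then $O(h^{-3})$ of them. The remaining claims follow.
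\end{proof}

\begin{lemma}\label{lm:long}
Let $g$ be real, continuous and rapidly decreasing, and let $\hat g$ vanish near zero. Then $h^2\Tr\chi g(H/h)\chi\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:weyl}(i), the expression is bounded by $C\sup_\lambda(1+\lambda^2)|g(\lambda)|$. In this norm $\theta_\eps*g\to g$ as $\eps\to0$, so we may assume $\hat g\in C_c^\infty(\RR\setminus\{0\})$. The function
\[
F=\sum_{k\in\mathbb Z}\Big(\sup_{[k,k+1]}|g|\Big)F_0(\cdot-k)
\]
dominates $|g|$ and satisfies the hypothesis of Lemma~\ref{lm:weyl}(iii).

Let $\eps>0$. By Lemma~\ref{lm:orbits} and the inner regularity of $\nu$, there are finitely many $b_j\in C_c^\infty(\RR^6;[0,1])$ with disjoint supports and the following properties. The sum $b=\sum_jb_j$ satisfies $\int_\Sigma(1-b)^2d\nu<\eps^2$. For $t\in\supp\hat g$, the flow at time $t$ moves $\supp b_j$ off itself. Up to these times, the orbits starting in $\supp b_j$ stay in a compact subset of $\{|x|<R\}$.

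Put $B_j=\Op(b_j)$ and $B=\Op(b)$. By Lemma~\ref{lm:weyl}(iii) and the composition formula \cite{Zw},
\[
\lim h^2\Tr(\chi-B)F(H/h)(\chi-B)\leq C\eps^2 .
\]
By the Cauchy-Schwarz inequality, replacing $\chi$ by $B$ therefore changes our expression by at most $C\eps+o(1)$. For $j\neq k$ the trace norm of $B_jB_k$ is $O(h^\infty)$. So it suffices to show that $\Tr B_je^{-itH/h}B_j=O(h^{-1})$ uniformly for $t\in\supp\hat g$.

Let $b_{j,t}$ be $b_j$ transported by the flow of $p^2/2-V$. Since $V\to W$ smoothly near the orbits in question, the symbols $b_{j,t}$ are bounded in $C_c^\infty$. For $t\in\supp\hat g$ their supports keep a positive distance from $\supp b_j$, so $\|B_j\Op(b_{j,t})\|_1=O(h^\infty)$. The kernel of $\partial_t\Op(b_{j,t})+\frac ih[H,\Op(b_{j,t})]$ is that of $\Op(b_{j,t})$ multiplied by
\[
-\frac ih\Big(V(x)-V(y)-(x-y)\cdot\nabla V\big(\tfrac{x+y}2\big)\Big)=O(|x-y|^3/h).
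\]
Its Hilbert-Schmidt norm is thus $O(h^{1/2})$. By Duhamel's formula,
\[
\|e^{-itH/h}B_je^{itH/h}-\Op(b_{j,t})\|_2=O(h^{1/2}).
\]
As $\|B_j\|_2=O(h^{-3/2})$, the required bound follows.
\end{proof}

\begin{proposition}\label{trace}
$\displaystyle h^3\Tr H_-=\frac{2c_1}5\int V_+^{5/2}-\frac19\ED h^2+o(h^2)$.
\end{proposition}

\begin{proof}
Let $\cN(E)=h^3\Tr\chi(H-E)_-\chi$. By Lemma~\ref{lm:weyl}(ii), $h^3\Tr H_-=\cN(0)+O(h^\infty)$. The function $g(\lambda)=\lambda_--\int\theta(\lambda')(\lambda-\lambda')_-d\lambda'$ is continuous and rapidly decreasing, and $\hat g(t)=(\vartheta(t)-1)/t^2$. By Lemma~\ref{lm:long},
\[
\cN(0)-(\theta_h*\cN)(0)=h^4\Tr\chi g(H/h)\chi=o(h^2).
\]
We compare $\cN$ with
\[
\cM(E)=c_1\int\Big[\tfrac25\chi^2(E+V)_+^{5/2}-\tfrac32h^2G\,(E+V)_+^{1/2}\Big]dx,
\]
where $G=\frac1{24}\dv(\chi^2\nabla V)-\frac1{12}\chi^2\Delta V$. With $\Gamma(t)=-h^5t^{-2}(2\pi iht)^{-3/2}$ we have
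\[
\tilde\cN(t)=\Gamma(t)\int\chi^2a\,e^{its/h}dx,\qquad\tilde\cM(t)=\Gamma(t)\int(\chi^2+t^2G)e^{itV/h}dx .
\]
Here $a$ and $s$ are taken at $(t,x,x)$. The first formula holds for $0<|t|<t_0$, the second for all $t\neq0$. Insert the expansions of Lemma~\ref{lm:prop}, and integrate the term $-\frac{it^3}{24h}\chi^2|\nabla V|^2e^{itV/h}$ by parts. This gives
\[
|\tilde\cN-\tilde\cM|\leq Ch^{7/2}|t|^{-7/2}\big(|t|^3+|t|^5/h+t^6/h^2\big).
\]
With $\vartheta_1(t)=\vartheta(t/\sqrt h)$, formula \eqref{smooth} yields
\[
(\theta_h*\cN)(0)-\cM(0)=\frac1{2\pi h}\int\Big[\vartheta_1(\tilde\cN-\tilde\cM)+(\vartheta-\vartheta_1)\tilde\cN-(1-\vartheta_1)\tilde\cM\Big]dt .
\]
The first term contributes $O(h^{9/4})$. In the other two terms $|t|\geq c\sqrt h$, so $a-1$ and $t^2G$ also contribute $O(h^{9/4})$.

In what remains we split $\chi^2=\chi_1+\chi_2$ smoothly, with $\chi_1$ supported in $|x|\leq R/2$ and $\chi_2$ vanishing near the origin. We may assume $t_0$ so small that $\partial_t(ts)\geq c$ on $\supp\chi_1$ and $|\nabla_x[s(t,x,x)]|\geq c$ on $\supp\chi_2$. The same holds for all $t$ with $V$ in place of $s$. We integrate by parts twice, in $t$ for $\chi_1$ and in $x$ for $\chi_2$. Since $s$ and $V$ are bounded in $C^3$, this gains a factor $C(h/t)^2$. These terms are therefore bounded by $Ch^{9/2}\int_{c\sqrt h}^\infty t^{-11/2}dt=O(h^{9/4})$.

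Finally, $G=-\Delta V/24$ where $V>0$, and hence
\[
\cM(0)=\frac{2c_1}5\int V_+^{5/2}+\frac{c_1h^2}{16}\int V_+^{1/2}\Delta V .
\]
By \eqref{TF}, the coefficient of $h^2$ tends to $-\frac\pi4c_1^{2/3}\int\rho_0^{4/3}=-\ED/9$.
\end{proof}

The last result extends one half of Proposition~\ref{trace} to rough perturbations. Its proof adapts the positive-density Lieb-Thirring inequality of Frank, Lewin, Lieb and Seiringer \cite{FLLS}, which builds on an argument of Rumin \cite{Ru}.

\begin{proposition}\label{rough}
For every $\delta>0$ there is $C_\delta$ such that, for small $h$, all density matrices $\gamma$ and all real $r$ with $\|r\|_{H^1}\leq1$,
\[
h^3\Tr(H-r)\gamma\geq-\frac{2c_1}5\int(V+r)_+^{5/2}+\big(\tfrac19\ED-\delta\big)h^2-C_\delta\|r\|_2\|r\|_{H^1}.
\]
\end{proposition}

\begin{proof}
Let $P=\one(H\leq0)$, $Q=\gamma-P$ and $G=P^\perp\gamma P^\perp+P(1-\gamma)P$. Then $0\leq G\leq1$, $G-Q^2=\gamma-\gamma^2\geq0$, and
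\[
\mathcal R:=h^3\Tr HQ=h^3\Tr|H|G\geq0 .
\]
Put $A=|H|+h$ and $\Pi_E=\one(A\leq E)$. By Lemma~\ref{lm:weyl}, $\varrho_{\Pi_E}\leq C(E+E^{3/2})$ for all $E>0$, and
\begin{equation}\label{AR}
\mathcal A:=h^3\Tr AG\leq2\mathcal R+h^4\Tr\one(|H|\leq h)\leq2\mathcal R+Ch^2 .
\end{equation}
We claim that
\begin{equation}\label{rQ}
h^3|\Tr rQ|\leq\delta\mathcal A+C_\delta\|r\|_2\|r\|_{H^1}.
\end{equation}
With $Y=P^\perp rP$, the left side is at most $\int|r|\varrho_G+2h^3|\Tr YQ|$.

For the first term, $0\leq G\leq1$ implies $\varrho_G^{1/2}\leq\varrho_{\Pi_E^\perp G\Pi_E^\perp}^{1/2}+\varrho_{\Pi_E}^{1/2}$. Since $A=\int_0^\infty\Pi_E^\perp dE$,
\[
\mathcal A\geq\int dx\int_0^\infty\Big(\varrho_G^{1/2}-C(E+E^{3/2})^{1/2}\Big)_+^2dE\geq c\int\min\{\varrho_G^2,\varrho_G^{5/3}\}.
\]
By Young's inequality, $\int|r|\varrho_G\leq\frac\delta2\mathcal A+C_\delta\int(r^2+|r|^{5/2})$. The last integral is at most $C\|r\|_2\|r\|_{H^1}$.

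For the second term, consider the operator $\mathbb AX=AX+XA$ on Hilbert-Schmidt operators. It satisfies $\mathbb A\geq2h$ and $h^3\la Q,\mathbb AQ\ra\leq2\mathcal A$. By the Cauchy-Schwarz inequality it suffices to show that
\begin{equation}\label{lindhard}
h^3\la Y,\mathbb A^{-1}Y\ra\leq C\|r\|_2\|r\|_{H^1}.
\end{equation}
For $E=2^jh$, $j\geq1$, let $Y_E=\one(E/2<\mathbb A\leq E)Y$. This is unchanged if $Y$ is replaced by $\Pi_EY\Pi_E$. Hence
\[
h^3\|Y_E\|_2^2\leq h^3\|rP\Pi_E\|_2^2\leq C\min\{E,1\}\|r\|_2^2 .
\]
Now let $8h\leq E\leq1$. We have $(\mathbb A-2h)(\Pi_EY\Pi_E)=P^\perp\Pi_E[H,r]\Pi_EP$, where $[H,r]=-\frac{h^2}2\sum_l(\partial_l\,r_l+r_l\,\partial_l)$ and $r_l$ denotes multiplication by $\partial r/\partial x_l$. Since $\|h\nabla\Pi_E\|\leq C$,
\[
h^3\|Y_E\|_2^2\leq Ch^2E^{-2}\int|\nabla r|^2\varrho_{\Pi_E}\leq Ch^2E^{-1}\|\nabla r\|_2^2 .
\]
In this range the geometric mean of the two bounds is $Ch\|r\|_2\|\nabla r\|_2$. For the other values of $E$ we use the first bound. Summing $2E^{-1}h^3\|Y_E\|_2^2$ over $j$ proves \eqref{lindhard}, and hence \eqref{rQ}.

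To conclude, write
\[
h^3\Tr(H-r)\gamma=-h^3\Tr H_--\int r\varrho_P+\mathcal R-h^3\Tr rQ .
\]
For $\delta\leq1/2$, by \eqref{AR} and \eqref{rQ}, the last two terms together are at least $-C\delta h^2-C_\delta\|r\|_2\|r\|_{H^1}$. By Lemma~\ref{lm:weyl}(ii),
\[
\int r\varrho_P\leq c_1\int rV_+^{3/2}+\delta h^2+C_\delta\|r\|_2^2 .
\]
We now apply Proposition~\ref{trace} and the convexity inequality $\frac25V_+^{5/2}+rV_+^{3/2}\leq\frac25(V+r)_+^{5/2}$, and rename $\delta$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AH} I.~Anapolitanos and M.~Hott, \emph{The Lieb--Thomas strategy for strongly coupled fermionic multipolarons with general external fields}, arXiv:1601.05272.

\bibitem{AL} I.~Anapolitanos and B.~Landon, \emph{The ground state energy of the multi-polaron in the strong coupling limit}, Lett. Math. Phys. \textbf{103} (2013), 1347--1366.

\bibitem{Ba} V.~Bach, \emph{Error bound for the Hartree-Fock energy of atoms and molecules}, Comm. Math. Phys. \textbf{147} (1992), 527--548.

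\bibitem{BFL} R.~D. Benguria, R.~L. Frank and E.~H. Lieb, \emph{Ground state energy of large polaron systems}, J. Math. Phys. \textbf{56} (2015), 021901; arXiv:1409.5415.

\bibitem{BS} M.~Brooks and R.~Seiringer, \emph{The Fr\"ohlich polaron at strong coupling: Part I}, Comm. Math. Phys. \textbf{404} (2023), 287--337.

\bibitem{DG} J.~J. Duistermaat and V.~W. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. \textbf{29} (1975), 39--79.

\bibitem{Fe} P.~Federbush, \emph{Partially alternate derivation of a result of Nelson}, J. Math. Phys. \textbf{10} (1969), 50--52.

\bibitem{FdL} C.~Fefferman and R.~de~la Llave, \emph{Relativistic stability of matter I}, Rev. Mat. Iberoamericana \textbf{2} (1986), 119--213.

\bibitem{FS} C.~Fefferman and L.~A. Seco, \emph{On the Dirac and Schwinger corrections to the ground-state energy of an atom}, Adv. Math. \textbf{107} (1994), 1--185.

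\bibitem{FLLS} R.~L. Frank, M.~Lewin, E.~H. Lieb and R.~Seiringer, \emph{A positive density analogue of the Lieb-Thirring inequality}, Duke Math. J. \textbf{162} (2013), 435--495.

\bibitem{FLST} R.~L. Frank, E.~H. Lieb, R.~Seiringer and L.~E. Thomas, \emph{Stability and absence of binding for multi-polaron systems}, Publ. Math. IH\'ES \textbf{113} (2011), 39--67; arXiv:1004.4892.

\bibitem{Fr} H.~Fr\"ohlich, \emph{Electrons in lattice fields}, Adv. Phys. \textbf{3} (1954), 325--361.

\bibitem{Fu} D.~Fujiwara, \emph{A construction of the fundamental solution for the Schr\"odinger equation}, J. Analyse Math. \textbf{35} (1979), 41--96; \emph{Remarks on convergence of the Feynman path integrals}, Duke Math. J. \textbf{47} (1980), 559--600.

\bibitem{GS} G.~M. Graf and J.~P. Solovej, \emph{A correlation estimate with applications to quantum systems with Coulomb interactions}, Rev. Math. Phys. \textbf{6} (1994), 977--997.

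\bibitem{GM} M.~Griesemer and J.~S. M{\o}ller, \emph{Bounds on the minimal energy of translation invariant $N$-polaron systems}, Comm. Math. Phys. \textbf{297} (2010), 283--297; arXiv:0907.0752.

\bibitem{Gr} L.~Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem{GLWY} A.~Guillin, C.~L\'eonard, L.~Wu and N.~Yao, \emph{Transportation-information inequalities for Markov processes}, Probab. Theory Related Fields \textbf{144} (2009), 669--695.

\bibitem{Iv} V.~Ivrii, \emph{Asymptotics of the ground state energy of heavy molecules and related topics}, arXiv:1210.1132.

\bibitem{Jao} C.~Jao, \emph{Energy-critical NLS with potentials of quadratic growth}, arXiv:1411.4950.

\bibitem{LL} E.~H. Lieb and M.~Loss, \emph{The thermodynamic limit for matter interacting with Coulomb forces and with the quantized electromagnetic field I}, Comm. Math. Phys. \textbf{258} (2005), 675--695.

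\bibitem{LS} E.~H. Lieb and R.~Seiringer, \emph{The Stability of Matter in Quantum Mechanics}, Cambridge University Press, 2010.

\bibitem{LT} E.~H. Lieb and L.~E. Thomas, \emph{Exact ground state energy of the strong-coupling polaron}, Comm. Math. Phys. \textbf{183} (1997), 511--519.

\bibitem{LYam} E.~H. Lieb and K.~Yamazaki, \emph{Ground-state energy and effective mass of the polaron}, Phys. Rev. \textbf{111} (1958), 728--733.

\bibitem{LY1} E.~H. Lieb and H.-T. Yau, \emph{The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics}, Comm. Math. Phys. \textbf{112} (1987), 147--174.

\bibitem{LY2} E.~H. Lieb and H.-T. Yau, \emph{The stability and instability of relativistic matter}, Comm. Math. Phys. \textbf{118} (1988), 177--213.

\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

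\bibitem{On} L.~Onsager, \emph{Electrostatic interaction of molecules}, J. Phys. Chem. \textbf{43} (1939), 189--196.

\bibitem{Re} G.~Rein, \emph{Non-linear stability of gaseous stars}, Arch. Ration. Mech. Anal. \textbf{168} (2003), 115--130.

\bibitem{Ru} M.~Rumin, \emph{Balanced distribution-energy inequalities and related entropy bounds}, Duke Math. J. \textbf{160} (2011), 567--597.

\bibitem{Sch} J.~Schwinger, \emph{Thomas-Fermi model: the second correction}, Phys. Rev. A \textbf{24} (1981), 2353--2361.

\bibitem{Ta} M.~Talagrand, \emph{Transportation cost for Gaussian and other product measures}, Geom. Funct. Anal. \textbf{6} (1996), 587--600.

\bibitem{We} D.~Wellig, \emph{On the strong coupling limit of many-polaron systems in electromagnetic fields}, arXiv:1308.5118.

\bibitem{Zw} M.~Zworski, \emph{Semiclassical Analysis}, American Mathematical Society, 2012.

\end{thebibliography}

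\end{document}
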